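\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrap}{\operatorname{wrap}}

\title{The wrapping number conjecture fails in every color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N$, we construct annular knots whose first $N$ colored Kauffman brackets all underestimate the wrapping number by an arbitrarily large amount. The main step is that, for every color, the braid group acts unfaithfully on any fixed number of top weight spaces of the colored Jones representation once there are enough strands. We also give an explicit knot whose wrapping number is underestimated by the HOMFLY skein module.
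\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a link in $S^1\times B^2$. Its \emph{wrapping number} $\wrap(L)$ is the least number of points in which it meets a transverse meridional disk. Decorating each component by the $m$th Jones--Wenzl projector gives the \emph{colored bracket} $\langle L\rangle_m\in\Z[A^{\pm1}][z]$, where $z$ is the class of the core. Each color bounds the wrapping number from below:
\begin{equation}\label{eq:bound}
\deg_z\langle L\rangle_m\leq m\wrap(L).
\end{equation}

Hoste and Przytycki conjectured that \eqref{eq:bound} is an equality for $m=1$ \cite{HP95}. Ren recently found a counterexample \cite{Ren26}. The wrapping number of his knot is still computed by the bracket of its $2$-cable, and he records Przytycki's suggestion that colored invariants or the HOMFLY skein module may succeed where the bracket fails. This leaves room for a repaired conjecture.

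\begin{Que}\label{que:repair}
Is there a finite set of colors for which the bounds \eqref{eq:bound} always determine the wrapping number? Is the lower bound from the HOMFLY skein module always sharp?
\end{Que}

Both answers are negative.

\begin{Thm}\label{thm:colored}
For all positive integers $N$ and $d$, there is an annular knot $K$ such that
\[
\deg_z\langle K\rangle_m\leq m\,(\wrap(K)-2d)
\qquad\text{for all }1\leq m\leq N.
\]
\end{Thm}

The bracket of the $m$-cable of a knot is a linear combination of its brackets of colors at most $m$, so it satisfies the same inequality.

Theorem~\ref{thm:colored} comes from a result on braid groups. Let $V_m$ be the simple $U_q(\mathfrak{sl}_2)$-module of dimension $m+1$ over $\Q(q)$. We call the subspace of weight $mn-2k$ in $V_m^{\otimes n}$ its \emph{level $k$}. The $R$-matrix action of $B_n$ preserves each level, and we normalize it to be trivial on level $0$.

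\begin{Thm}\label{thm:kernel}
For all positive integers $m$ and $k$ and all sufficiently large $n$, some nontrivial pure braid in $B_n$ acts trivially on levels $0,1,\ldots,k$ of $V_m^{\otimes n}$.
\end{Thm}

Level $1$ is the Burau representation, so the case $k=1$ is Moody's theorem \cite{Moo91}, later sharpened by Long--Paton \cite{LP93} and Bigelow \cite{Big99}. Ren's knot is built from Bigelow's example. For $2\leq k\leq m$, the highest weight vectors in level $k$ form the specialization $s=q^m$ of the two-parameter representation $W_{n,k}$ of Jackson and Kerler \cite{JK11}. At generic parameters, $W_{n,k}$ is the $k$th Lawrence representation \cite{Koh12}, and it is \emph{faithful} \cite{Big01,Kra02,Zhe05}. For $k=2$, the identification of parameters in \cite[Theorem~2]{JK11} gives the following consequence of Theorem~\ref{thm:kernel}: for each $m\geq2$ and large $n$, the Lawrence--Krammer--Bigelow representation is unfaithful at $\mathtt q=(-\mathtt t)^{-m}$, with $\mathtt t$ an indeterminate.

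The HOMFLY skein module of the solid torus, computed in \cite{Tur88,HK90}, is spanned over $\Z[v^{\pm1},u^{\pm1}]$ by oriented links, subject to $v^{-1}L_+-vL_-=uL_0$.

\begin{Thm}\label{thm:homfly}
The annular knot $K_H$ encoded in Figure~\ref{fig:zigzag} has wrapping number $12$. In the HOMFLY skein module, it equals a linear combination of links of wrapping number at most $10$.
\end{Thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.05cm,font=\small]
\draw[thick] (0,1)--(1,-1)--(2,1)--(3,-1)--(4,1)--(5,-1)--(6,1);
\draw[thick,blue!70!black] (0,-1)--(1,1)--(2,-1)--(3,1)--(4,-1)--(5,1)--(6,-1);
\draw[dashed,rounded corners=8pt] (0,1)--(-.6,1)--(-.6,-1.9)--(6.6,-1.9)--(6.6,-1)--(6,-1);
\node[left] at (-.6,0) {$\rho$};
\foreach \j in {0,...,6}{\fill (\j,1) circle (2pt); \filldraw[fill=white] (\j,-1) circle (2pt);}
\foreach \j in {0,2,4,6}{\node[above] at (\j,1.05) {$a_{\j}$}; \node[below] at (\j,-1.05) {$b_{\j}$};}
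\foreach \j in {1,3,5}{\node[above] at (\j,1.05) {$b_{\j}$}; \node[below] at (\j,-1.05) {$a_{\j}$};}
\foreach \x/\t in {.25/\cup,1.75/-2,2.25/1,3.75/1,4.25/1,5.75/-2}
  {\node[fill=white,inner sep=1pt] at (\x,.5) {$\t$};}
\foreach \x/\t in {.75/2,1.25/-1,2.75/2,3.25/-1,4.75/-1,5.25/\cap}
  {\node[fill=white,inner sep=1pt,text=blue!70!black] at (\x,.5) {$\t$};}
\end{tikzpicture}
\caption{The knot $K_H$, drawn in a meridional disk. Each integer specifies a clasp along an edge. The construction is given in Section~\ref{sbsec:homfly}.}
\label{fig:zigzag}
\end{figure}

Both constructions use two chains of strands that zigzag across each other. Every crossing of the chains contributes one term to the top coefficient, and we can prescribe these terms up to common factors. The problem then becomes one of finding a vanishing sum. For the HOMFLY skein module we write such a sum down. For the colored brackets we deduce its existence from a local-to-global principle for positivity.

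Section~\ref{sec:braids} proves Theorem~\ref{thm:kernel}. Section~\ref{sec:degree} constructs the knots and bounds their annular degrees, and Section~\ref{sec:wrapping} computes their wrapping numbers.

\begin{Rmk}
The knot in Theorem~\ref{thm:colored} depends on $N$, and the proof gives no bound on its size. We make no claim about the full sequence of colors, the two-variable Kauffman skein module, or the categorified conjecture, all of which are discussed in \cite{Ren26}.
\end{Rmk}

\subsection*{Statement on AI use}
This paper was written by an AI model. The proofs use no computer calculations.

\section{Braid group representations}\label{sec:braids}

We prove Theorem~\ref{thm:kernel} by induction on $k$. As in \cite{Moo91,LP93,Big99}, the aim is to find two braids whose supports intersect, but which the representation treats as disjoint.

\subsection{Levels and amplitudes}

Fix $m$, and put $V=V_m$ and $s=q^m$. We use the conventions of \cite[Section~2]{JK11} and compose braids from right to left. The module $V$ has a basis $v_0,\ldots,v_m$, with $Ev_j=v_{j-1}$ and with $Fv_j$ a nonzero multiple of $v_{j+1}$ for $j<m$. We think of $v_j$ as a strand carrying $j$ particles. Level $k$ is then spanned by the basis tensors with $k$ particles in total. In this basis, braids have matrix entries in $\Z[q^{\pm1}]$. We need the following standard facts.
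\begin{enumerate}
\item[(R1)] Apart from exchanging the factors, a crossing acts by a sum over $r\geq0$. The $r$th term applies $E^r$ to the overstrand and the rescaled divided power $F^{(r)}$ to the understrand, and multiplies each weight vector by a signed power of $q$. In particular, particles only move from the overstrand to the understrand. The same holds for a crossing of two bundles of parallel strands. In $\sigma_i$, the left strand is the overstrand.
\item[(R2)] The tensor $v_0\otimes v_0$ is fixed by $\sigma_1$, and the coefficient of $v_0\otimes v_k$ in $\sigma_1^{\pm1}(v_k\otimes v_0)$ is $s^{\mp k}$.
\item[(R3)] The operator $E^kF^{(k)}$ multiplies a highest weight vector of weight $\mu$ by
\[
\{\mu\}_k=\prod_{i=0}^{k-1}(q^{\mu-i}-q^{i-\mu}).
\]
\item[(R4)] On the summand $V_{2m-2r}$ of $V\otimes V$, the generator $\sigma_1$ acts by
\[
\theta_r=(-1)^rq^{-h(r)},\qquad h(r)=r(2m+1-r).
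\]
\end{enumerate}

Fix $k\geq1$. Let $\cK_n\lhd B_n$ be the group of pure braids that act trivially on all levels below $k$. If $g\in\cK_p$ is placed on an interval $I$ of $p$ consecutive positions in a larger braid group, then on level $k$:
\begin{equation}\label{eq:local}
\parbox{.82\linewidth}{the operator $g-1$ kills every basis tensor with a particle outside $I$, and its image lies in the span of the basis tensors with all particles in $I$.}
\end{equation}

Until Section~\ref{sbsec:induction}, assume $k\leq m$. Let $e_i$ be the basis tensor with all $k$ particles in position $i$, and let $e_i^*$ be its coordinate functional. The \emph{amplitude} of $b\in B_n$, for $n\geq2$, is
\[
\varphi(b)=e_n^*\,b\,e_1\in\Z[q^{\pm1}].
\]
Given $a\in B_p$ and $b\in B_{p'}$, place $a$ on the first $p$ of $p+p'-1$ strands, and write $\bar b$ for $b$ placed on the last $p'$ strands. The two braids share one position, so
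\begin{equation}\label{eq:product}
\varphi(\bar b\,a)=\varphi(\bar b\,a\,\bar b^{-1})=\varphi(a)\varphi(b).
\end{equation}

\begin{Lem}\label{lem:span}
The vectors $be_1$, for $b\in B_n$, span level $k$, and the functionals $e_n^*b$ span its dual. This also holds after specializing $q$ to a complex number of modulus different from $0$ and $1$.
\end{Lem}

\begin{proof}
On level $j\leq k$ of $V\otimes V$, the operator $\sigma_1$ has the simple eigenvalues $\theta_0,\ldots,\theta_j$. Its eigenvectors are $F^{j-r}w_r$ and its eigenfunctionals are $\psi_rE^{j-r}$, where $w_r$ and $\psi_r$ are a vector and a functional on level $r$ with $Ew_r=0$ and $\psi_rF=0$. These two equations are two-term recursions with nonzero coefficients. Hence all coordinates of $w_r$ and $\psi_r$ are nonzero. It follows that no eigenfunctional kills $v_j\otimes v_0$, and that every eigenvector has a nonzero coefficient at $v_0\otimes v_j$.

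Thus $v_j\otimes v_0$ is a cyclic vector for $\sigma_1$, and the coordinate functional of $v_0\otimes v_j$ is cyclic in the dual. Apply the first statement to $\sigma_1,\ldots,\sigma_{n-1}$ in turn, and the second to $\sigma_{n-1},\ldots,\sigma_1$.
\end{proof}

\begin{Lem}\label{lem:dichotomy}
If $\varphi$ vanishes on $\cK_p$, then $\cK_p$ acts trivially on level $k$.
\end{Lem}

\begin{proof}
Let $g\in\cK_p$. If $b$ is a braid on the first $p-1$ strands, then $e_p^*(g-1)be_1=\varphi(b^{-1}gb)=0$. By Lemma~\ref{lem:span}, the functional $e_p^*(g-1)$ kills all tensors whose last factor is $v_0$. It also kills the image of level $k-1$ under $F$, because $g$ commutes with $F$. These two subspaces span level $k$, by induction on the number of particles in the last position. So $e_p^*(g-1)=0$.

Applying this to the conjugates of $g$ gives $e_p^*b(g-1)=0$ for all $b\in B_p$. By Lemma~\ref{lem:span} again, $g-1=0$ on level $k$.
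\end{proof}

\subsection{A vanishing sum of amplitudes}

The next lemma is a variant of the criterion of Einsiedler and Tuncel for an ideal to contain a polynomial with positive coefficients \cite{ET01}. We derive it from the following theorem of Krivine \cite{Kri64}; see also \cite[Section~5.4]{Mar08}. Let $O$ be a commutative $\Q$-algebra, and let $\Sigma\subset O$ contain $\Q_{\geq0}$ and be closed under sums and products. If $-1\notin\Sigma$ and $O=\Z+\Sigma$, then there is a ring homomorphism $\chi\colon O\to\R$ that is nonnegative on $\Sigma$.

\begin{Lem}\label{lem:positivity}
Let $\cG$ be a subgroup of $\Q(q)^\times$. Suppose that for every $q_0\in\C\cup\{\infty\}$, some $f\in\cG$ satisfies $f(q_0)\notin[0,\infty]$. Then some nonempty finite sum of elements of $\cG$, with repetitions allowed, is zero.
\end{Lem}

\begin{proof}
Suppose not, and let $\Pi$ be the set of quotients of two such sums. It contains $\Q_{>0}$ and is closed under sums, products, and quotients. It does not contain $0$, and hence does not contain $-1$. Let
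\[
O=\{f\in\Q(q): N+f\in\Pi\text{ and }N-f\in\Pi\text{ for some positive integer }N\}.
\]
This is a $\Q$-algebra, since
\[
2(NN'\pm ff')=(N+f)(N'\pm f')+(N-f)(N'\mp f').
\]
Krivine's theorem applies to $\Sigma=(\Pi\cap O)\cup\{0\}$ and gives $\chi\colon O\to\R$. By Chevalley's extension theorem, $\chi$ extends to a place of $\Q(q)$ with values in $\C\cup\{\infty\}$. Such a place is evaluation at a point $q_0\in\C\cup\{\infty\}$.

For $f\in\cG$, the elements $f/(1+f)$ and $1/(1+f)$ lie in $\Pi$ and sum to $1$, so they lie in $\Sigma$. Their values at $q_0$ therefore lie in $[0,1]$, and $f(q_0)\in[0,\infty]$. This contradicts the hypothesis.
\end{proof}

\begin{Prop}\label{prop:sum}
Suppose that $\varphi(g)\neq0$ for some $g\in\cK_p$. Then there are an integer $P$ and braids $G_1,\ldots,G_r\in\cK_P$, with $r\geq1$, whose amplitudes are nonzero and sum to zero.
\end{Prop}

\begin{proof}
Let $\cG$ be the set of quotients $\varphi(b)/\varphi(b')$, where $b$ and $b'$ are arbitrary braids with nonzero amplitudes and the same number of strands. By \eqref{eq:product}, this is a group. It contains $s^{2k}=\varphi(\sigma_1^{-1})/\varphi(\sigma_1)$.

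It suffices to check the hypothesis of Lemma~\ref{lem:positivity}. Indeed, clearing denominators in a vanishing sum and using \eqref{eq:product} gives braids $b_1,\ldots,b_r$, on a common number of strands, whose amplitudes are nonzero and sum to zero. We then take $G_j=\bar b_j\,g\,\bar b_j^{-1}$.

\smallskip\noindent\emph{Case 1: $|q_0|\neq1$.}
We treat $|q_0|<1$, including $q_0=0$. For $|q_0|>1$, including $q_0=\infty$, replace the braid $\tau$ below by its inverse.

For integers $a,a'\geq0$, the braid $\tau=\sigma_1^a\sigma_3^{a'}\in B_4$ is diagonalizable on level $k$. Its eigenvalues are $\theta_i^a\theta_j^{a'}$ for $i+j\leq k$. If $ah(i)+a'h(j)$ has a unique maximum on this range, call the corresponding eigenvalue $\lambda$ \emph{dominant}.

We claim that the group generated by $s^{2k}$ and all dominant eigenvalues contains $-1$. Taking $(a,a')=(1,0)$ shows that it contains $\theta_k$. If $k=1$, then $\theta_1s^2=-1$. Let $k\geq2$ and $0<i<k$. The differences $\Delta(j)=h(j)-h(j-1)=2(m+1-j)$ are positive and strictly decreasing for $1\leq j\leq m$. Hence the maximum is attained only at $(i,k-i)$ whenever
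\[
\frac{\Delta(k-i+1)}{\Delta(i)}<\frac a{a'}<\frac{\Delta(k-i)}{\Delta(i+1)}.
\]
This interval is nonempty, so it contains two fractions $a/a'$ and $(a+1)/a'$. The quotient of the two dominant eigenvalues is $\theta_i$. The group thus contains $\theta_1=-q^{-2m}$ and $\theta_2/\theta_1^2=q^2$, which proves the claim.

Now let $\lambda$ be dominant. By Lemma~\ref{lem:span}, we can choose $b,b'\in B_4$ so that $\lambda^j$ has a nonzero coefficient in the spectral expansion of $f_j=\varphi(b'\tau^jb)$. We make this choice at $q=q_0$ if $q_0\neq0$, and over $\Q(q)$ if $q_0=0$. For large $j$, we have $f_{j+1}/f_j\in\cG$.

If $q_0\neq0$, then $(f_{j+1}/f_j)(q_0)\to\lambda(q_0)$. Were all values of $\cG$ at $q_0$ in $[0,\infty]$, then $s^{2k}$ and every dominant eigenvalue would be positive at $q_0$, contrary to the claim. If $q_0=0$, then $f_{j+1}/f_j=\lambda(1+O(q))$ for large $j$. By the claim, $\cG$ then contains an element of the form $-1+O(q)$.

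\smallskip\noindent\emph{Case 2: $|q_0|=1$ and $q_0$ is not a root of unity.}
Take $f=s^{2k}$.

\smallskip\noindent\emph{Case 3: $q_0$ is a root of unity.}
Choose $w\geq1$ with $q_0^{2mw}=1$, and let
\[
b=\sigma_{w+1}\,(\sigma_w^{-1}\cdots\sigma_1^{-1})\,(\sigma_{w+1}\cdots\sigma_2)\,\sigma_1^{-1}\in B_{w+2}.
\]
Regard the last $w$ strands as a bundle. The first strand passes over the bundle, and then the second strand passes under the bundle and ends in the last position. The second strand is over the first at both of their crossings. By (R1), the only contribution to $\varphi(b)$ has all $k$ particles moving from the first strand to the bundle, and then from the bundle to the second strand. By (R3), $\varphi(b)$ is a signed power of $q$ times $\{mw\}_k\{m\}_k$. This is a nonzero Laurent polynomial that vanishes at $q_0$.

Put $n=p+w+1$ and $X=\bar b\,g^{-1}\bar b^{-1}\in\cK_n$. Then $\varphi(X^{-1})=\varphi(b)\varphi(g)\neq0$. By \eqref{eq:local},
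\[
c:=e_n^*(X-1)e_n=\varphi(b)\cdot e_p^*(g^{-1}-1)\bar b^{-1}e_n,
\]
so $c(q_0)=0$. Place $X$ on the first $n$ of $n+p-1$ strands, let $Y$ be $g$ on the last $p$ strands, and put $c'=e_n^*(Y^{-1}-1)e_n$. Two applications of \eqref{eq:local} give
\[
XY^{-1}X^{-1}e_1=e_1+\varphi(X^{-1})\bigl((Y^{-1}-1)e_n+c'(X-1)e_n\bigr).
\]
Applying $e_{n+p-1}^*Y$, we obtain
\[
\varphi(YXY^{-1}X^{-1})=\varphi(X^{-1})\varphi(g)(cc'-1)=\varphi(YX^{-1})(cc'-1).
\]
Thus $cc'-1$ lies in $\cG$, and its value at $q_0$ is $-1$.
\end{proof}

\subsection{The zigzag braid}

We now realize the sum in Proposition~\ref{prop:sum} as a factor of a single amplitude.

\begin{Prop}\label{prop:zigzag}
Suppose that $\varphi(g)\neq0$ for some $g\in\cK_p$. Then there is a pure braid $Z$ with $\varphi(Z)=0$ such that deleting one strand, neither the first nor the last, gives a braid $Z'$ with $\varphi(Z')\neq0$.
\end{Prop}

\begin{proof}
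Take $G_1,\ldots,G_r\in\cK_P$ from Proposition~\ref{prop:sum}. Put $R=2r$, and for $1\leq l\leq R$ put $H_l=G_{\lceil l/2\rceil}$ and $\eps_l=(-1)^l$. Divide the positions of a braid into consecutive blocks
\[
I_1,M_1,J_1,\ I_2,M_2,J_2,\ \ldots,\ I_{R+1},M_{R+1},J_{R+1},
\]
with $|I_l|=|J_l|=P-1$. The sizes of the $M_l$ will be chosen at the end. Let $i_l$ be the first position of $I_l$, let $j_l$ be the last position of $J_l$, and put $n_l=P-1+|M_l|$.

Let $c_l$ be the braid that carries the strand just after $I_l$ to the right across $n_l$ strands, so that it ends at $i_{l+1}$. Let $c_l'$ carry the strand at $j_l$ to the right across $n_{l+1}$ strands, so that it ends just before $J_{l+1}$. In both braids, every generator has exponent $\eps_l$. Define
\[
X_l=c_lH_lc_l^{-1},\qquad Y_l=(c_l')^{-1}H_lc_l',\qquad Z=Y_R\cdots Y_1X_R\cdots X_1.
\]
In $X_l$, the braid $H_l$ occupies the $P$ positions starting at $i_l$. In $Y_l$, it occupies the $P$ positions ending at $j_{l+1}$. Then $Z$ is pure, and \eqref{eq:local} applies to $X_l$ on the interval $[i_l,i_{l+1}]$ and to $Y_l$ on the interval $[j_l,j_{l+1}]$.

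In the punctured disk, $X_l$ is supported near an arc that runs through the punctures of $I_l$, passes $M_l\cup J_l$ on one side, and ends at $i_{l+1}$. Likewise, $Y_l$ is supported near an arc that starts at $j_l$, passes $I_{l+1}\cup M_{l+1}$ on the same side, and runs through the punctures of $J_{l+1}$. The side alternates with $l$. In particular, the arcs of $X_l$ and $Y_{l-1}$ are disjoint. The only intersecting pairs of arcs are those of
\[
\{X_l,X_{l+1}\},\qquad\{Y_l,Y_{l+1}\},\qquad\{X_l,Y_l\}.
\]
If two of these braids $U,W$ have disjoint arcs, a simultaneous conjugation moves them onto disjoint intervals. Then $(W-1)(U-1)=0$ on level $k$, by \eqref{eq:local}.

Write each factor $U$ of $Z$ as $1+(U-1)$ and expand $\varphi(Z)$. A nonzero term must begin with $X_1-1$ and end with $Y_R-1$, since no other factor involves the first or the last position. Its consecutive factors must have intersecting arcs. Therefore $\varphi(Z)=t_1+\cdots+t_R$, where
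\[
t_l=e_{j_{R+1}}^*(Y_R-1)\cdots(Y_l-1)(X_l-1)\cdots(X_1-1)\,e_1.
\]
By \eqref{eq:local}, only the tensor $e_{i_{a+1}}$ contributes between $X_a-1$ and $X_{a+1}-1$, and only $e_{j_{a+1}}$ contributes between $Y_a-1$ and $Y_{a+1}-1$. So $t_l$ is a product of matrix entries of the following three kinds:
\begin{align*}
e_{i_{a+1}}^*(X_a-1)e_{i_a}&=\varphi(H_a)\,s^{-\eps_akn_a},\\
e_{j_{a+1}}^*(Y_a-1)e_{j_a}&=\varphi(H_a)\,s^{-\eps_akn_{a+1}},\\
e_{j_{l+1}}^*(Y_l-1)(X_l-1)e_{i_l}&=\varphi(H_l)^2\,\varphi(\sigma_1^{2\eps_l})\,s^{-\eps_lk(n_l+n_{l+1}-2)}.
\end{align*}
The first two formulas follow from (R2). The left side of the third is
\[
e_{j_{l+1}}^*(H_l-1)\,c_l'c_l\,(H_l-1)e_{i_l}.
\]
In $c_l'c_l$, the two moving strands cross each other twice in succession, forming $\sigma^{2\eps_l}$. By \eqref{eq:local}, all particles enter $c'_lc_l$ on the first moving strand and leave on the second. The other $n_l+n_{l+1}-2$ crossings involve strands that are crossed only once, and these strands enter and leave empty. By (R2), each such crossing contributes $s^{-\eps_lk}$. This proves the third formula. By (R1) and (R3), the amplitude of $\sigma_1^{\pm2}\in B_2$ is a signed power of $q$ times $\{m\}_k$. Hence every $t_l$ is nonzero.

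Now take $|M_l|=1$ for all $l$, so that $n_l=P$. Since $\sum_a\eps_a=0$,
\[
t_l=\Bigl(\prod_{a=1}^R\varphi(H_a)\Bigr)\,\varphi(\sigma_1^{2\eps_l})\,s^{-\eps_lk(P-2)}\cdot\varphi(H_l).
\]
The coefficient of $\varphi(H_l)$ depends only on the parity of $l$. The sums over odd $l$ and over even $l$ are thus both multiples of $\sum_j\varphi(G_j)=0$, and $\varphi(Z)=0$.

Deleting the strand in $M_2$ gives the braid $Z'$ of the same form with $|M_2|=0$. This multiplies $t_1$ by $s^{-k}$ and every other $t_l$ by $s^k$. Hence $\varphi(Z')=(s^{-k}-s^k)t_1\neq0$.
\end{proof}

\subsection{The induction}\label{sbsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Adding trivial strands preserves the conclusion, so one value of $n$ is enough. Every braid acts trivially on level $0$. By induction, we may therefore assume that $\cK_p\neq1$ for some $p$, and that $\cK_p$ acts nontrivially on level $k$. We first find two braids $U,W$ in some $\cK_n$ such that
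\begin{equation}\label{eq:pair}
UW\neq WU\text{ in }B_n,\qquad (W-1)(U-1)=0\text{ on level }k.
\end{equation}

Suppose that $k\leq m$. By Lemma~\ref{lem:dichotomy}, some $g\in\cK_p$ has $\varphi(g)\neq0$. Take $Z$ from Proposition~\ref{prop:zigzag}. Place $g$, $Z$, and a second copy $W$ of $g$ from left to right, with consecutive braids sharing one position. Put $U=ZgZ^{-1}$. By \eqref{eq:local}, every entry of $(W-1)Z(g-1)$ is a multiple of $\varphi(Z)=0$. This gives the second condition in \eqref{eq:pair}.

If $U$ and $W$ commuted, then deleting a strand would show that $U'=Z'g(Z')^{-1}$ and $W$ commute. But the coefficient of the last $e_i$ in $(W-1)(U'-1)e_1$ is $\varphi(g)^2\varphi(Z')\neq0$, whereas $(U'-1)(W-1)e_1=0$.

Suppose that $k>m$. Choose $p$ minimal and $1\neq g\in\cK_p$. Let $U$ and $W$ be copies of $g$ on the first and last $p$ of $2p-1$ strands. A single strand cannot carry $k$ particles, so \eqref{eq:local} gives $(W-1)(U-1)=0$. Write $U=U_0x$ and $W=W_0y$, where $U_0$ and $W_0$ involve only the first and last $p-1$ strands, respectively, and $x$ and $y$ push the middle puncture around the punctures on its left and on its right. By minimality of $p$, neither $x$ nor $y$ is trivial. They lie in complementary free factors of the point-pushing group, so $UW=U_0W_0xy\neq U_0W_0yx=WU$.

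By \eqref{eq:pair}, the image of $U-1$ in level $k$ is an invariant subspace on which $W$ acts trivially, and $U$ acts trivially on the quotient. The commutator subgroup of $\langle U,W\rangle$ therefore acts trivially on both the subspace and the quotient, so the second derived subgroup acts trivially on level $k$. By a theorem of Leininger and Margalit \cite{LM10}, two pure braids that do not commute generate a free group of rank two. Hence this second derived subgroup is nontrivial. It lies in $\cK_n$, so it also acts trivially on the lower levels.
\end{proof}

\section{Annular degree}\label{sec:degree}

\subsection{Colored brackets}\label{sbsec:colored}

Following \cite[Section~2.2]{Ren26}, we close off a braid with one cup and one cap. Fix $m$. By Theorem~\ref{thm:kernel}, there is a nontrivial pure braid $g\in B_n$ acting trivially on all levels below $2m$ of $V_m^{\otimes n}$. After adding trivial strands, we may assume that $n\geq5$ and that $g$ is not central.

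Then $g$ changes the isotopy class of some arc $\beta$ between two punctures. The arc $g\beta$ has the same endpoints as $\beta$, so it enters the complement of a neighborhood of $\beta$ essentially. That complement is filled by the arcs between the remaining punctures. Hence some arc $\alpha$ disjoint from $\beta$ has positive geometric intersection number with $g\beta$. After conjugating $g$, we may assume that $\beta$ and $\alpha$ are the standard arcs joining punctures $1,2$ and $3,4$. Let
\[
T_m=\operatorname{cap}_\alpha\circ\,g\circ\operatorname{cup}_\beta,
\]
a tangle with $n-2$ endpoints at each end and no closed components.

Color $T_m$ by $V_m$. The cup raises the level by $m$. On levels below $m$, the operator of $T_m$ is therefore a scalar multiple of that of $\operatorname{cap}_\alpha\circ\operatorname{cup}_\beta$. Since $\alpha$ and $\beta$ are disjoint, the cap in the latter tangle can be applied first, and it lowers the level by $m$. Thus $T_m$ acts by zero on all levels below $m$.

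Now place $d$ copies of each of $T_1,\ldots,T_N$ side by side, and let $w$ be the number of top endpoints of the resulting tangle $T$. It has no closed components, and it has as many top-to-top arcs as bottom-to-bottom arcs. So there is a braid $b$ for which the annular closure $K$ of $bT$ is a knot.

Let $m\leq N$. In a basis tensor of $V_m^{\otimes w}$ of level below $dm$, one of the $d$ copies of $T_m$ receives fewer than $m$ particles. Hence $bT$ kills all vectors of weight greater than $m(w-2d)$. Under the standard correspondence between Jones--Wenzl colorings and $U_q(\mathfrak{sl}_2)$-modules \cite{FK97}, the coefficient of the $j$-colored core in $\langle K\rangle_m$ is, up to a unit, the trace of $bT$ on the highest weight vectors of weight $j$. The $j$-colored core has degree $j$ in $z$. Therefore
\begin{equation}\label{eq:degree}
\deg_z\langle K\rangle_m\leq m(w-2d)\qquad(1\leq m\leq N).
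\end{equation}

\subsection{The HOMFLY skein module}\label{sbsec:homfly}

Take $14$ punctures
\[
a_j=(j,(-1)^j),\qquad b_j=(j,-(-1)^j)\qquad(0\leq j\leq6)
\]
in a large disk. Orient the strands upward at the punctures in the upper row, and downward at those in the lower row. For $1\leq j\leq6$, let $\alpha_j=[a_{j-1},a_j]$ and $\beta_j=[b_{j-1},b_j]$. Let $\rho$ be the arc from $a_0$ to $b_6$ in Figure~\ref{fig:zigzag}.

Along one of these edges, let $C_0$ be a cap followed by a cup. Let $C_n$ be the clasp obtained by twisting this cap and cup around each other, with $2|n|$ crossings having the sign of $n$. The oriented smoothing of any of these crossings is the identity tangle $\mathbf 1$. Thus $C_n=v^2C_{n-1}+vu\mathbf 1$, and
\begin{equation}\label{eq:clasp}
C_n=v^{2n}\bigl(C_0+v^{-1}u\,[n]\,\mathbf 1\bigr),\qquad\text{where }[n]=\frac{1-y^n}{1-y},\quad y=v^{-2}.
\end{equation}

The tangle $T_H$ starts with strands at all punctures except $a_0$ and $a_1$. From bottom to top, it consists of:
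\begin{enumerate}
\item a cup along $\alpha_1$;
\item the clasps $C_{-2},C_1,C_1,C_1,C_{-2}$ along $\alpha_2,\ldots,\alpha_6$, in this order;
\item the clasps $C_2,C_{-1},C_2,C_{-1},C_{-1}$ along $\beta_1,\ldots,\beta_5$, in this order;
\item a cap along $\beta_6$;
\item the braid that slides the strands at $a_0,a_1$ along $\alpha_1\cup\rho\cup\beta_6$ to $b_5,b_6$, respectively.
\end{enumerate}
It has the same $12$ oriented endpoints at the top and at the bottom. Let $K_H$ be its annular closure. To count components, replace every clasp by $C_0$. On each trip around the solid torus, the strands then advance two steps along the sequence $a_6,\ldots,a_0,b_6,\ldots,b_0$. This gives two arcs, joined by a cup at $a_6,a_5$ and by a cap at $b_1,b_0$. So $K_H$ is a knot.

Expand the ten clasps using \eqref{eq:clasp}. For each term, list in order the edge $\alpha_1$, the edges that receive $C_0$, and the edge $\beta_6$. Two consecutive edges in this list give a cup followed by a cap. If the edges are disjoint, we can move the cap below the cup, and obtain a horizontal disk that meets the tangle in $10$ points. The only lists with no such pair are
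\[
\alpha_1,\ldots,\alpha_i,\beta_i,\ldots,\beta_6\qquad(1\leq i\leq6).
\]
Call the corresponding tangles $S_i$. In passing from $S_i$ to $S_{i+1}$, the edge $\beta_i$ changes from $C_0$ to $\mathbf 1$, and $\alpha_{i+1}$ changes from $\mathbf 1$ to $C_0$. The successive ratios of the coefficients are therefore
\[
\frac{[2]}{[-2]}=-y^2,\quad\frac{[-1]}{[1]}=-\frac1y,\quad\frac{[2]}{[1]}=1+y,\quad\frac{[-1]}{[1]}=-\frac1y,\quad\frac{[-1]}{[-2]}=\frac y{1+y}.
\]
Modulo tangles that factor through $10$ points, we conclude that
\begin{equation}\label{eq:states}
T_H\equiv\kappa\,\Bigl(\bigl(S_1+yS_3-(1+y)S_5\bigr)+\bigl(-y^2S_2+y(1+y)S_4-yS_6\bigr)\Bigr)
\end{equation}
for some nonzero $\kappa\in\Z[v^{\pm1},u^{\pm1}]$. The coefficients in each inner parenthesis sum to zero. It remains to show that the annular closure of $S_i$ depends only on the parity of $i$.

Let $\Gamma_i$ be the path through the nine punctures $a_i,a_{i-1},\ldots,a_0,b_6,b_5,\ldots,b_{i-1}$, following the edges and $\rho$. Its only self-intersection is the crossing of its first edge $\alpha_i$ with its last edge $\beta_i$, so it is a loop with two tails. Straighten the zigzags of $S_i$, and cut its closure just below the remaining cup. The closure then consists of a cup along the first edge of $\Gamma_i$, a cap along the last edge, and the braid that advances the seven remaining strands on $\Gamma_i$ by two steps each, the foremost one first. The five strands off $\Gamma_i$ are vertical.

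The orientations of the strands alternate along $\Gamma_i$, starting upward exactly when $i$ is even, and the loop is traversed counterclockwise. Figure~\ref{fig:zigzag} shows the following.
\begin{itemize}
\item For odd $i$, both tails lie inside the loop. Of the five other strands, two point down and lie inside, and three point up and lie outside.
\item For even $i$, both tails lie outside the loop. Of the five other strands, three point down and lie inside, and two point up and lie outside.
\end{itemize}
Hence an orientation-preserving homeomorphism of the disk carries the configuration for $i$ to the configuration for $i+2$. Its product with the identity of $S^1$ is isotopic to the identity, so the closures of $S_i$ and $S_{i+2}$ are isotopic. By \eqref{eq:states}, $K_H$ is a linear combination of links of wrapping number at most $10$.

\section{Wrapping number}\label{sec:wrapping}

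Call a tangle in $B^2\times[0,1]$ with $w$ endpoints at each end \emph{taut} if it meets every transverse properly embedded disk with boundary $\partial B^2\times\{\frac12\}$ in at least $w$ points. Every such disk is isotopic to a horizontal one, so a tangle that is not taut factors through fewer than $w$ points. Composition with a braid preserves tautness. So does placing taut tangles side by side, since the intersections with each of them can be counted separately.

\begin{Lem}\label{lem:taut}
The annular closure $L$ of a taut tangle with $w$ endpoints at each end has wrapping number $w$.
\end{Lem}

\begin{proof}
This is the usual exchange argument. Call the number of points of $L$ on a disk its weight. The disk $D_0$ along which the tangle is closed has weight $w$, and every meridional disk disjoint from $D_0$ has weight at least $w$. Among the meridional disks of weight $\wrap(L)$ that meet $D_0$ transversely in circles, choose $D$ with the fewest circles. It suffices to show that there are none.

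Otherwise, consider the subdisks of $D$ and $D_0$ bounded by these circles, and choose an innermost one $\delta$ of least weight. Suppose that $\delta\subset D$, and let $\delta_0\subset D_0$ have the same boundary. The disk $(D_0\setminus\delta_0)\cup\delta$ can be pushed off $D_0$, so the weight of $\delta_0$ is at most that of $\delta$. An innermost subdisk of $\delta_0$ then also has least weight. We may therefore assume that $\delta\subset D_0$. Replace the subdisk of $D$ bounded by $\partial\delta$ with a push-off of $\delta$. This does not increase the weight and removes a circle, a contradiction.
\end{proof}

\subsection{The colored examples: Khovanov--Seidel complexes}

We show that the tangle $T_m$ of Section~\ref{sbsec:colored} is taut. Chen and Khovanov \cite{CK14} assign to a tangle a complex of bimodules. Its homotopy type is an isotopy invariant, composition of tangles corresponds to tensor product, and the construction splits according to $\mathfrak{sl}_2$-weight. In weight $n-2$, the ring assigned to fewer than $n-2$ points is zero, the ring assigned to $n-2$ points is $\Z$, and the ring assigned to $n$ points is the Khovanov--Seidel ring $A_{n-1}$. The cup and the cap at positions $i,i+1$ give the projective modules $P_i$ and ${}_iP$, and braids act by the Khovanov--Seidel functors, up to grading shifts.

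In this weight, the homology of the complex of $T_m$ is thus the sum of all graded morphism groups from $P_3$ to $gP_1$ in the derived category. By \cite[Theorem~1.1]{KS02}, its total rank is twice the geometric intersection number of $\alpha$ and $g\beta$, which is positive. If $T_m$ factored through fewer than $n-2$ points, this homology would vanish. So $T_m$ is taut.

It follows that $bT$ is taut, and Lemma~\ref{lem:taut} gives $\wrap(K)=w$. Together with \eqref{eq:degree}, this proves Theorem~\ref{thm:colored}.\qed

\subsection{The HOMFLY example: Hecke algebras}

The cancellation in \eqref{eq:states} takes place only after closing up, and this lets us prove that $T_H$ is taut. Over $\Q(v,u)$, the HOMFLY skein algebra of tangles with six upward and six downward endpoints at each end is the quantized walled Brauer algebra. Its quotient by the ideal of tangles that factor through fewer points is the tensor product $\mathcal H_6\otimes\mathcal H_6$ of two Hecke algebras \cite{KM93,Bru17}. A braid maps to a power of $v$ times the tensor product of its upward and downward subbraids. Specializing to $u=0$ shows that braids with distinct permutations have linearly independent images.

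In $S_i$, the cup along $\alpha_i$ and the cap along $\beta_i$ cross once when viewed from above. Changing this crossing puts the cap below the cup, which gives zero in the quotient. The oriented smoothing is a braid $\gamma_i$. So $S_i$ and $\pm v^{\pm1}u\,\gamma_i$ have the same image. For $2\leq j\leq6$, the permutation of $\gamma_i$ fixes $a_j$ exactly when $j>i$. The six permutations are therefore distinct, and \eqref{eq:states} shows that $T_H$ has nonzero image in $\mathcal H_6\otimes\mathcal H_6$.

Thus $T_H$ is taut, and Lemma~\ref{lem:taut} gives $\wrap(K_H)=12$. Together with Section~\ref{sbsec:homfly}, this proves Theorem~\ref{thm:homfly}.\qed

\end{document}
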